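\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Short Proofs for Partite Saturation of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $sat(n,k,r)$ be the least number of edges in a maximal $K_r$-free spanning subgraph of the complete $k$-partite graph with parts of size $n$. Gir\~ao, Kittipassorn and Popielarz introduced a constant $\alpha(k,r)$ and proved that $sat(n,k,r)=\alpha(k,r)n+o(n)$. We give a short, self-contained proof of their theorem which also reduces the error term to $O(1)$ for all $k\ge r\ge 3$, and we deduce that the error term is eventually constant. We then reprove their estimates on $\alpha(k,r)$, replacing their case analyses for $\alpha(4,4)$ and $\alpha(5,5)$ by one argument which gives $\alpha(r,r)\ge r(2r-4)+r-2$ for every $r\ge 4$.
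\end{abstract}

\section{Introduction}

A graph is \emph{$K_r$-saturated} if it is edge-maximal subject to containing no $K_r$. Zykov~\cite{Zykov} and Erd\H{o}s, Hajnal and Moon~\cite{EHM} found the least number of edges in such a graph of given order. Here we consider the same question inside a complete multipartite host graph.

Fix $k\ge r\ge 3$ and let $G$ be a $k$-partite graph with specified parts $V_1,\dots,V_k$. A pair of vertices from different parts is \emph{admissible}. We call $G$ \emph{$K_r$-partite-saturated}, or just \emph{saturated}, if it has no $K_r$ and the ends of every admissible non-edge have an $(r-2)$-clique in their common neighborhood. Write $sat(n,k,r)$ for the least number of edges in a saturated graph whose parts all have size $n$. For large $n$, Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} showed that $sat(n,k,3)=3(k-1)n-6$, and Roberts~\cite{Roberts} showed that $sat(n,4,4)=18n-21$.

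The general case was treated by Gir\~ao, Kittipassorn and Popielarz~\cite{GKP}. A \emph{transversal} is a set $X=\{x_1,\dots,x_k\}$ with $x_i\in V_i$ for each $i$. Let $\alpha(k,r)$ be the minimum of $e(X,X^c)=\sum_i d(x_i)$ over all saturated graphs $G$, with parts of any sizes, and all independent transversals $X$ of $G$. The main theorem of~\cite{GKP} says that $sat(n,k,r)=\alpha(k,r)n+o(n)$. Our purpose is to give a simpler proof, which turns out to yield more.

\begin{theorem}\label{thm:sat}
If $k\ge r\ge 3$ are fixed and $n\to\infty$, then
\[
sat(n,k,r)=\alpha(k,r)n+O(1).
\]
\end{theorem}

The difficulty lies in the lower bound. The proof in~\cite{GKP} discards the vertices whose degree exceeds a large threshold, at a cost of $\varepsilon n$, and then bounds the matchings among the other vertices by an iterated pigeonhole argument along a nested sequence of sets. Our proof has no iteration and no limiting argument. We take \emph{any} maximal independent set among the vertices of degree at most $2\alpha(k,r)$, and show, by considering one random subset, that only boundedly many of the remaining vertices have small degree once this set is deleted. The theorem follows by adding up degrees.

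The closest arguments that we know concern ordinary $K_r$-saturated graphs of minimum degree $t$. Day~\cite{Day} proved that these have at least $tn-O(1)$ edges, and our way of sharing edges between their ends appears in his proof. Calbet~\cite{Calbet} sharpened Day's result by forming set pairs from the neighborhoods of adjacent vertices, and the same idea underlies our Lemma~\ref{lem:bad}. His pairs come from a greedily built sequence, and he counts them with skew versions of the two families theorem of Bollob\'as~\cite{Bollobas}. The maximal independent set lets us dispense with the sequence, and we need only the coin-tossing proof of a set-pair inequality of Tuza~\cite{Tuza}, which we include.

The paper~\cite{GKP} also estimates $\alpha(k,r)$. These estimates play no role in Theorem~\ref{thm:sat}, but they too have short proofs.

\begin{theorem}\label{thm:alpha}
Let $k\ge r\ge 3$.
\begin{enumerate}[label={$(\roman*)$}]
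\item $k(2r-4)\le\alpha(k,r)\le (k-1)\max\{2r-3,\,4r-k-6\}$.
\item The lower bound in $(i)$ is attained when $k=2r-3$, when $r$ is even and $k\ge 2r-2$, and when $r\equiv 2\pmod 3$ and $k\ge 2r-1$.
\item $\alpha(k,3)=3(k-1)$, $\alpha(4,4)=18$ and $33\le\alpha(5,5)\le 36$.
\item If $r\ge 4$, then $\alpha(r,r)\ge r(2r-4)+r-2$.
\end{enumerate}
\end{theorem}

Parts $(i)$--$(iii)$ are due to Gir\~ao, Kittipassorn and Popielarz, and our constructions are theirs, written without recursion. Part $(iv)$ improves their bound $r(2r-4)+1$. It includes the inequalities $\alpha(4,4)\ge 18$ and $\alpha(5,5)\ge 33$, each of which needs its own case analysis in~\cite{GKP}.

For the values of $k$ and $r$ in $(ii)$, a bounded error term was obtained in~\cite{GKP} by a separate argument. Theorem~\ref{thm:sat} contains that result, and a few more lines give the following.

\begin{theorem}\label{thm:exact}
For all $k\ge r\ge 3$ there is an integer $c(k,r)$ such that $sat(n,k,r)=\alpha(k,r)n-c(k,r)$ whenever $n$ is large enough.
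\end{theorem}

The whole proof of Theorem~\ref{thm:sat} is in Section~\ref{sec:sat}, which uses no other result. Sections~\ref{sec:bounds}--\ref{sec:diagonal} take the four parts of Theorem~\ref{thm:alpha} in turn, assuming only Hall's marriage theorem. Theorem~\ref{thm:exact} is deduced in Section~\ref{sec:exact}, and Section~\ref{sec:conclude} raises two questions.

\section{Proof of Theorem~\ref{thm:sat}}\label{sec:sat}

Note first that $\alpha=\alpha(k,r)$ is well defined. Start with an independent transversal $X$ and, for each $i<j$, join $x_i$ and $x_j$ to a new $(r-2)$-clique placed outside $V_i\cup V_j$. This graph is $K_r$-free, and $X$ stays independent when we add admissible edges to make it saturated.

As in~\cite{GKP}, the upper bound comes from duplicating vertices.

\begin{proposition}\label{prop:upper}
If $X$ is an independent transversal of a saturated graph $G$ and $n\ge\max_i|V_i|$, then $sat(n,k,r)\le e(G)+\sum_i (n-|V_i|)\,d(x_i)$.
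\end{proposition}

\begin{proof}
Add $n-|V_i|$ copies of $x_i$ to $V_i$ for each $i$. Copies of the same vertex form neither an edge nor an admissible pair, so the graph remains saturated. As $X$ is independent, each copy of $x_i$ brings exactly $d(x_i)$ edges.
\end{proof}

Applying this to a fixed $G$ and $X$ attaining $\alpha$, we get $sat(n,k,r)\le\alpha n+O(1)$.

For the lower bound, let $G$ be saturated with $n>16^\alpha$ vertices in each part. Let $I$ be a maximal independent subset of $\{v: d(v)\le 2\alpha\}$, and put $H=G-I$. Call a vertex $v$ \emph{bad} if $v\notin I$ and $d_H(v)\le 2\alpha$.

\begin{lemma}\label{lem:bad}
Each part contains at most $16^{\alpha}$ bad vertices.
\end{lemma}

Assume the lemma for a moment. Give each $v\in I$ weight $d(v)$ and each $v\notin I$ weight $d_H(v)/2$, so that the total weight is $e(G)$. A transversal with no bad vertex has weight at least $\alpha$: if it lies inside $I$, this is the definition of $\alpha$, and otherwise one of its vertices already has weight greater than $\alpha$. The lemma provides $n-16^\alpha$ disjoint such transversals. Hence
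\[
e(G)\ge \alpha\,(n-16^\alpha),
\]
which proves Theorem~\ref{thm:sat}.

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Every bad vertex $v$ has a neighbor $x_v\in I$, since otherwise $d(v)=d_H(v)\le 2\alpha$ and we could add $v$ to $I$. The sets
\[
A_v=N(x_v)\setminus\{v\}\qquad\text{and}\qquad B_v=\{v\}\cup\bigl(N_H(v)\setminus N(x_v)\bigr)
\]
are disjoint, and $|A_v|+|B_v|\le 4\alpha$.

We claim that $A_u\cap B_v\ne\emptyset$ for distinct bad vertices $u,v$ in the same part. If $x_uv$ is an edge, then $v\in A_u\cap B_v$. If not, it is an admissible non-edge, so $N(x_u)\cap N(v)$ contains an $(r-2)$-clique. Some vertex $q$ of this clique lies outside $N(x_v)$, or else the clique would form a $K_r$ with $v$ and $x_v$. Now $q\notin I$ because $q$ is adjacent to $x_u$, and $q\ne u$ because $q$ is adjacent to $v$. Thus $q\in A_u\cap B_v$.

Choose $S\subset V(G)$ uniformly at random. For each bad $v$, the event that $A_v\subset S$ and $B_v\cap S=\emptyset$ has probability at least $2^{-4\alpha}$. By the claim, the events belonging to one part are pairwise disjoint, so there are at most $2^{4\alpha}$ of them.
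\end{proof}

\section{Bounding \texorpdfstring{$\alpha(k,r)$}{alpha(k,r)}}\label{sec:bounds}

We now turn to Theorem~\ref{thm:alpha}, beginning with part $(i)$.

\subsection{The lower bound}

As observed in~\cite{GKP}, the lower bound rests on Hajnal's clique collection lemma~\cite{Hajnal}. With Section~\ref{sec:diagonal} in mind we use a matching version, which is a special case of a result of Levit and Mandrescu~\cite{LM}.

\begin{lemma}\label{lem:pairs}
If $X$ is an independent transversal of a saturated graph, then each $N(x_i)$ contains $r-2$ disjoint pairs of non-adjacent vertices. In particular, $d(x_i)\ge 2r-4$.
\end{lemma}

\begin{proof}
We work inside $N(x_i)$. It has no $(r-1)$-clique, while for each $j\ne i$ the non-edge $x_ix_j$ supplies an $(r-2)$-clique avoiding $V_j$. So the maximum cliques have size $r-2$, and no vertex belongs to all of them.

Fix a maximum clique $Q$. For $A\subset Q$, let $M(A)$ be the set of vertices outside $Q$ with a non-neighbor in $A$. By Hall's theorem it suffices to show that $|M(A)|\ge|A|$ for every $A$. Let $A$ be a minimal counterexample and $Q'$ a maximum clique not containing $A$. The set $M(A\cap Q')$ lies in $M(A)\setminus Q'$ and, by minimality, has at least $|A\cap Q'|$ elements. Therefore
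\[
|M(A)\cap Q'|\le |M(A)|-|A\cap Q'|<|A\setminus Q'|,
\]
and $(Q'\setminus M(A))\cup A$ is a clique larger than $Q'$, a contradiction.
\end{proof}

Summing over $i$ gives $\alpha(k,r)\ge k(2r-4)$.

\subsection{The upper bound}

In a construction for $\alpha(k,r)$, it is enough to check that there is no $K_r$ and that the saturation condition holds for the admissible non-edges meeting $X$. Extending such a graph to a saturated one adds no edge at $X$.

Put $t=\max\{0,2r-3-k\}$ and $m=r-2-t$, so that $m\ge 1$ and $2m+1+t\le k$. Let $Y=\{y_1,\dots,y_{2m+1}\}$, with $y_j\in V_j$, induce the complement of a cycle. For $2m+1<j\le 2m+1+t$, let $Z_j$ be an independent set of three new vertices, one in each of $V_1$, $V_2$ and $V_j$. Join all admissible pairs that lie in two different sets among $Y$ and the $Z_j$. The resulting graph $F$ has $2r-3+t$ vertices and clique number at most $m+t=r-2$.

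Any two parts $V_a,V_b$ are avoided by some $(r-2)$-clique of $F$. To build it, take from each $Z_j$ with $j\notin\{a,b\}$ its vertex in $V_j$. If $h$ of the triples remain, then at most $2-h$ of $V_a,V_b$ meet $Y$. We can therefore take one vertex from each remaining triple, using distinct parts from $\{V_1,V_2\}\setminus\{V_a,V_b\}$. At most two vertices of $Y$ now lie in $V_a$, in $V_b$ or in a part already used. Deleting two vertices from the cycle leaves a bipartite graph of order $2m-1$, so the other vertices of $Y$ contain an $m$-clique of $F$, and this completes our clique.

Following Roberts~\cite{Roberts}, add a vertex $x_i$ to each $V_i$ and join it to all vertices of $F$ outside $V_i$. No $K_r$ arises. The only admissible non-edges meeting $X$ are the pairs $x_ax_b$, for which we have just found the required cliques. Hence $\alpha(k,r)\le (k-1)(2r-3+t)$, and Theorem~\ref{thm:alpha}$(i)$ follows.\qed

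\section{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(ii)$}{(ii)}}

The two bounds in $(i)$ agree when $k=2r-3$. In the other cases some $p\in\{2,3\}$ divides $r-2$ and satisfies $2r-4+p\le k$. Write $2r-4+p=pm$, where $m$ is odd. Let $y_1,\dots,y_{pm}$, with $y_j\in V_j$, induce the complement of the cycle $C=y_1y_2\cdots y_{pm}$. For each $i\in[k]$, add a vertex $x_i$ to $V_i$ and join it to those $y_j$ with $j\not\equiv i\pmod m$. Then $d(x_i)=2r-4$.

In $C$, the set $N(x_i)$ induces $p$ paths, each of even order $m-1$. So cliques in $N(x_i)$ have at most $r-2$ vertices. Cliques avoiding $X$ have at most $\lfloor pm/2\rfloor=r-1$ vertices, and thus there is no $K_r$.

Let $v\ne x_i$ be a non-neighbor of $x_i$. Then $v$ has at most one non-neighbor on each of the $p$ paths. For $v=x_j$ this holds because the indices along a path are distinct modulo $m$, and for $v=y_j$ it holds because the two vertices next to $y_j$ on $C$ lie on different paths. From each path choose a bipartition class containing no non-neighbor of $v$. These classes together form an $(r-2)$-clique in $N(x_i)\cap N(v)$. Hence $\alpha(k,r)\le k(2r-4)$.\qed

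\section{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(iii)$}{(iii)}}

All three upper bounds are instances of $(i)$, and the lower bounds on $\alpha(4,4)$ and $\alpha(5,5)$ are instances of $(iv)$, proved in the next section. So let $r=3$, and let $X$ be an independent transversal of a saturated graph. Every $x_i$ has degree at least $2$, and it suffices to show that at most three have degree exactly $2$.

Suppose that $N(x_1)=\{y,z\}$. Since $x_1$ shares a neighbor with every other $x_j$, the vertices $y$ and $z$ lie in different parts, say $y\in V_2$ and $z\in V_3$, and $x_2z$ and $x_3y$ are edges. Let $w$ be a common neighbor of $x_2$ and $x_3$. As there are no triangles, $\{y,z,w\}$ is an independent set of size three. So $w$ is not adjacent to $x_1$ and shares no neighbor with it, which forces $w\in V_1$.

Now suppose that $d(x_j)=2$ for some $j\ge 4$. Since $x_j$ shares a neighbor with $x_1$, we may assume that $N(x_j)=\{y,u\}$. Each of $z,w$ is adjacent to $x_j$ or shares a neighbor with it, and so is equal or adjacent to $u$. As $zw$ is a non-edge, $u$ is adjacent to both. Finally, the common neighbor of $x_j$ and $x_2$ cannot be $y\in V_2$, so it is $u$. Then $x_2zu$ is a triangle, a contradiction.\qed

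\section{The diagonal case}\label{sec:diagonal}

Let $k=r\ge 4$, and let $X$ be an independent transversal of a saturated graph. Call an index $a$ \emph{tight} if $d(x_a)=2r-4$. By Lemma~\ref{lem:pairs}, Theorem~\ref{thm:alpha}$(iv)$ will follow once we show that at most two indices are tight. For all $i\ne j$, fix an $(r-2)$-clique $Q_{ij}=Q_{ji}$ in $N(x_i)\cap N(x_j)$. It has exactly one vertex in each part other than $V_i$ and $V_j$.

\subsection{The tree of a tight index}

Let $a$ be tight. Using Lemma~\ref{lem:pairs}, fix a partition of $N(x_a)$ into $r-2$ non-adjacent pairs, and call the two members of a pair \emph{$a$-partners}. Every $(r-2)$-clique in $N(x_a)$ contains exactly one vertex of each pair. Let $T_a$ be the multigraph on $[r]\setminus\{a\}$, with loops allowed, that has an edge $lm$ for each pair whose members lie in $V_l$ and $V_m$.

Let $C$ be a component of $T_a$. Counting the vertices of $Q_{aj}$ in the parts indexed by $C$ gives $e(C)=|V(C)\setminus\{j\}|$ for every $j\ne a$. The left side does not depend on $j$, so $C$ contains every $j\neq a$. Thus $T_a$ is connected, with $r-1$ vertices and $r-2$ edges, and so it is a tree.

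We regard a vertex of $N(x_a)\cap V_l$ whose $a$-partner is in $V_m$ as the \emph{arrow} $l\to m$ of $T_a$. An $(r-2)$-clique in $N(x_a)\setminus V_j$ then orients $T_a$ so that no arrow leaves $j$ and one arrow leaves every other index. A tree has just one such orientation. Hence \emph{$Q_{aj}$ is the only $(r-2)$-clique in $N(x_a)\setminus V_j$, and it consists of the arrows of $T_a$ that point towards $j$.}

\begin{lemma}\label{lem:tree}
Let $a$ be tight.
\begin{enumerate}[label={$(\roman*)$}]
\item If $q\in Q_{aj}$ and $w\in V_j$ are non-adjacent, then they are $a$-partners.
\item If $b\ne a$ is tight and separates two indices $l,m\notin\{a,b\}$ in $T_a$, then $a$ separates them in $T_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $x_aw$ were a non-edge, then $N(x_a)\cap N(w)$ would contain an $(r-2)$-clique. This clique would avoid $V_j$ and so equal $Q_{aj}$, although $q\notin N(w)$. Therefore $w$ is an arrow $j\to m$ of $T_a$. The clique $Q_{am}$ is obtained from $Q_{aj}$ by putting $w$ in place of its $a$-partner, so that partner is the only non-neighbor of $w$ in $Q_{aj}$.

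$(ii)$ Otherwise the path from $l$ to $m$ in $T_b$ avoids $a$, and so it has an edge $ij$ whose ends are separated by $b$ in $T_a$. Label the ends so that the arrow $q\colon i\to j$ of $T_b$ points towards $a$, and let $w\in V_j$ be the $b$-partner of $q$. Then $q\in Q_{ab}$, so in $T_a$ the arrow $q$ leaves $i$ towards $b$, and hence towards $j$. Thus $q\in Q_{aj}$. By $(i)$, $q$ and $w$ are $a$-partners, so $ij$ is an edge of $T_a$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(iv)$}{(iv)}}

Suppose that $a,b,c$ are distinct tight indices. We claim that $b$ is a leaf of $T_a$. If not, then in $T_a$ the index $b$ separates one of its neighbors $l$ from $c$. Let $q$ be the arrow $l\to b$ of $T_a$ and let $w\in V_b$ be its $a$-partner, so that $q\in Q_{ab}\cap Q_{ac}$. By Lemma~\ref{lem:tree}$(ii)$,
\begin{equation}\label{eq:sep}
a\text{ separates }l\text{ from }c\text{ in }T_b.
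\end{equation}
In $T_b$ the arrow $q$ leaves $l$ towards $a$, and hence towards $c$, so $q\in Q_{bc}$. By Lemma~\ref{lem:tree}$(i)$, $q$ and $w$ are $c$-partners, which means that $q$ is also the arrow $l\to b$ of $T_c$. There it points towards $a$, since $q\in Q_{ac}$. So $b$ separates $l$ from $a$ in $T_c$, and by Lemma~\ref{lem:tree}$(ii)$, $c$ separates $l$ from $a$ in $T_b$. This contradicts~\eqref{eq:sep} and proves the claim. By symmetry, $a$ and $b$ are both leaves of $T_c$.

The last step adapts an observation on the special vertices of~\cite{GKP}. Let $y\colon b\to m$ be the unique arrow of $T_a$ leaving $b$. It belongs to $Q_{aj}$ for every $j\notin\{a,b\}$, and in particular it is adjacent to $x_m$. Since $Q_{bm}\cup\{x_m,y\}$ is not a $K_r$, some $z\in Q_{bm}$ is not adjacent to $y$. Say $z\in V_j$, where $j\notin\{b,m\}$. The $a$-partner of $y$ lies in $V_m$, so Lemma~\ref{lem:tree}$(i)$ forces $j=a$. As $y\in Q_{ca}$, the same lemma shows that $y$ and $z$ are $c$-partners. So the leaves $a$ and $b$ are adjacent in $T_c$, which is impossible in a tree with $r-1\ge 3$ vertices.\qed

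\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We use a monotonicity argument of Day~\cite{Day}. Let $n$ be large, let $G$ attain $sat(n,k,r)$, and write $\alpha=\alpha(k,r)$. The weights in Section~\ref{sec:sat} are multiples of $1/2$. If each of the $n-16^\alpha$ transversals found there had weight greater than $\alpha$, we would have $e(G)\ge(\alpha+\frac12)(n-16^\alpha)$, contrary to Theorem~\ref{thm:sat}. So one of them has weight exactly $\alpha$. Having no bad vertex, it lies in $I$, and is therefore independent with degree sum $\alpha$. Proposition~\ref{prop:upper} now gives $sat(n+1,k,r)\le sat(n,k,r)+\alpha$. The integer sequence $\alpha n-sat(n,k,r)$ is thus bounded and eventually non-decreasing, so it is eventually constant.\qed

\section{Concluding remarks}\label{sec:conclude}

Our proof gives $c(k,r)\le\alpha16^{\alpha}$, where $\alpha=\alpha(k,r)$. The known values $c(k,3)=6$ and $c(4,4)=21$, from~\cite{FJPW} and~\cite{Roberts}, are far smaller. On the other hand, the corresponding constant for ordinary saturated graphs of minimum degree $t$ does grow exponentially in $t$~\cite{Calbet,Day}.

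\begin{problem}
Is $c(k,r)$ bounded by a polynomial in $k$ and $r$?
\end{problem}

Gir\~ao, Kittipassorn and Popielarz conjectured that $\alpha(r,r)=(r-1)(3r-6)$ for $r\ge 5$. Theorem~\ref{thm:alpha}$(iv)$ does not settle this, even for $r=5$. In the construction of Section~\ref{sec:bounds} with $k=r\ge 4$, the indices $1$ and $2$ are tight, so our bound on the number of tight indices is best possible. Every other vertex of $X$ has degree $3r-7$ there, which suggests a first step towards their conjecture.

\begin{problem}
Let $k=r\ge 5$ and suppose that two indices are tight. Must every other vertex of $X$ have degree at least $3r-7$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bollobas} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{Calbet} A.~Calbet, \emph{$K_r$-saturated graphs and the two families theorem}, Electron. J. Combin. 31(4) (2024), P4.68; arXiv:2302.13389.

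\bibitem{Day} A.~N. Day, \emph{Saturated graphs of prescribed minimum degree}, Combin. Probab. Comput. 26 (2017); arXiv:1407.6664.

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and J.~W. Moon, \emph{A problem in graph theory}, Amer. Math. Monthly 71 (1964), 1107--1110.

\bibitem{FJPW} M.~Ferrara, M.~S. Jacobson, F.~Pfender and P.~S. Wenger, \emph{Graph saturation in multipartite graphs}, J. Comb. 7 (2016); arXiv:1408.3137.

\bibitem{GKP} A.~Gir\~ao, T.~Kittipassorn and K.~Popielarz, \emph{Partite saturation of complete graphs}, SIAM J. Discrete Math. 33 (2019); arXiv:1708.01607. Our comparisons refer to the arXiv version.

\bibitem{Hajnal} A.~Hajnal, \emph{A theorem on $k$-saturated graphs}, Canad. J. Math. 17 (1965), 720--724.

\bibitem{LM} V.~E. Levit and E.~Mandrescu, \emph{A set and collection lemma}, Electron. J. Combin. 21(1) (2014), P1.40; arXiv:1101.4564.

\bibitem{Roberts} B.~Roberts, \emph{Partite saturation problems}, J. Graph Theory 85 (2017); arXiv:1506.02445.

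\bibitem{Tuza} Zs.~Tuza, \emph{Inequalities for two set systems with prescribed intersections}, Graphs Combin. 3 (1987), 75--80.

\bibitem{Zykov} A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
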